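\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cML}{\mathcal{ML}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Length statistics by varying the weights]{Length statistics of random multicurves \\ by varying the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    The components of a long random multicurve of fixed topological type share its total length in random proportions.
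    M.~Liu and F.~Arana-Herrera proved that, on any closed hyperbolic surface, these proportions have a limit law with an explicit polynomial density.
    We give a short proof.
    Counting the multicurves by total length, with all possible integer weights on the components, computes all the moments of a measure on a cube, and the Weierstrass approximation theorem then gives the limit law.
    The proof uses neither the earthquake flow, nor horospheres, nor geodesic currents.
\end{abstract}
\maketitle

\section{Introduction}
Fix a closed, connected, oriented hyperbolic surface $X$ of genus $g \geq 2$, and an \emph{ordered multi-geodesic} $\gamma = (m_1\gamma_1,\dots,m_k\gamma_k)$ on it: the $\gamma_i$ are pairwise disjoint simple closed geodesics and the $m_i$ are positive integers.
An element $\alpha = (m_1\alpha_1,\dots,m_k\alpha_k)$ of the mapping class group orbit $\Mod_g \cdot\, \gamma$ has a length vector, a total length and a normalized length vector,
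\[
    \vec{\ell}_X(\alpha) \coloneqq \big(m_i\ell_X(\alpha_i)\big)_{i=1}^k,
    \qquad
    \ell_X(\alpha) \coloneqq |\vec{\ell}_X(\alpha)|,
    \qquad
    \hat{\ell}_X(\alpha) \coloneqq \frac{\vec{\ell}_X(\alpha)}{\ell_X(\alpha)},
\]
where $|x| \coloneqq x_1 + \cdots + x_k$.
Draw $\alpha$ uniformly among the finitely many elements of the orbit with $\ell_X(\alpha) \leq R$.
Then $\hat{\ell}_X(\alpha)$ is a random point of the simplex $\varDelta^{k-1} \coloneqq \{ x \in \RR_{\geq 0}^k : |x| = 1 \}$, which we denote by $\hat{\ell}_{X,R,\gamma}$.

M.~Mirzakhani found its limit law for pants decompositions \cite[Theorem~1.2]{Mir16}.
The general case is the following theorem of M.~Liu, obtained independently in a closely related form by F.~Arana-Herrera \cite{AH22}.
Our purpose is to prove it simply.

\begin{theorem}[{\cite[Theorem~2]{Liu22}}] \label{thm:main}
    When $R \to \infty$, the law of $\hat{\ell}_{X,R,\gamma}$ converges weakly to the probability measure on $\varDelta^{k-1}$ whose Lebesgue density is proportional to
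    \[
        Q_\gamma(x) \coloneqq \bar{P}_\gamma(x_1/m_1,\dots,x_k/m_k).
    \]
    Here $\bar{P}_\gamma$ is the homogeneous part of highest degree of the graph polynomial \eqref{eq:P}.
\end{theorem}

\subsection*{Motivations}
The existing proofs need a good deal of machinery.
Those of Liu \cite{Liu22} and Arana-Herrera \cite{AH21,AH22} apply Margulis' averaging method to an equidistribution theorem for horospheres or horoballs in moduli space.
That theorem rests on the ergodicity of the earthquake flow \cite{Mir08a}, on the non-divergence theorem of Y.~Minsky and B.~Weiss \cite{MW02}, and on delicate estimates for the horospherical measure of small Thurston balls.

V.~Erlandsson and J.~Souto \cite{ES24} later avoided the earthquake flow by working with geodesic currents.
Even when $\gamma$ is simple, their argument calls on the equidistribution of orbits of filling, hence non-simple, multicurves \cite[Theorem~8.1]{ES22}.
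It gives the limit as a push-forward of the Thurston measure, which must then be identified with the polynomial density.

We show that Theorem~\ref{thm:main} needs no geometry beyond what Mirzakhani used in her thesis to count simple multicurves by total length \cite{Mir08b}.

\subsection*{Idea of the proof}
Let $a \in \ZZ_{\geq 1}^k$.
The scalar product $a \cdot \vec{\ell}_X(\alpha)$ is the total length of another multicurve, namely $\sum_i a_i m_i \alpha_i$.
So the count by total length gives the asymptotics of
\[
    \sum_{\alpha} e^{-a \cdot \vec{\ell}_X(\alpha)/R}
    =
    \sum_{\alpha} y_1^{a_1} \cdots y_k^{a_k},
    \qquad
    \text{where } y_i = e^{-m_i \ell_X(\alpha_i)/R}.
\]
As $a$ varies, these sums are all the moments of a finite measure on the cube $[0,1]^k$.
On a cube, convergence of moments implies convergence of measures.

This step is carried out in Section~\ref{sec:simplices}.
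In Section~\ref{sec:counting} we also include the short proof of Mirzakhani's count.
The whole argument then depends only on the facts listed in Section~\ref{sec:background}, chiefly the integration formula, the ergodicity of the Thurston measure, and an integrable upper bound for the number of multicurves.

\subsection*{Remark}
Theorem~\ref{thm:weighted} and its proof are Mirzakhani's.
The argument of Section~\ref{sec:simplices} is J.~Karamata's proof of the Hardy--Littlewood Tauberian theorem \cite{Kar30}, run in $k$ variables.
Such multivariate versions are classical (see, e.g., \cite{ST81}), as is the idea of recovering a measure from its values on half-spaces \cite{CW36}.
What we add is the observation that these two arguments fit together, which we have not found in the literature.
The weighted counts were considered for this purpose in \cite[Remark~1.10]{AH22}, where it is said that the count by individual lengths is not a direct consequence of them.
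Proposition~\ref{prop:tauber} supplies the implication.

The papers cited above also contain results that we do not reprove, such as the equidistribution of horospheres and the extension to non-simple curves.

\section{Background} \label{sec:background}
We write $\varSigma_g$ for the topological surface underlying $X$, and $\cT_g$ and $\cM_g = \cT_g/\Mod_g$ for its Teichm\"uller and moduli spaces.
Their dimension is $2d$, where $d \coloneqq 3g-3$.
Curves are unoriented and taken up to free homotopy.
Integrals over $\cM_g$ are with respect to the Weil--Petersson measure.

\subsection{Graph polynomials}
Let $V_{h,n}(L_1,\dots,L_n)$ be the Weil--Petersson volume of the moduli space of hyperbolic surfaces of genus $h$ with $n$ geodesic boundary components of lengths $L_1,\dots,L_n$.
It is a polynomial of degree $6h-6+2n$ with non-negative coefficients \cite[Theorem~4.2]{Mir08b}.

Cut $\varSigma_g$ along $\gamma_1,\dots,\gamma_k$.
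For each piece $v$, let $g_v$ be its genus and $n_v$ its number of boundary circles.
Let $x_v$ be the list containing one copy of the variable $x_i$ for each boundary circle of $v$ that comes from $\gamma_i$.
The \emph{graph polynomial} of $\gamma$ is
\begin{equation} \label{eq:P}
    P_\gamma(x_1,\dots,x_k)
    \coloneqq
    x_1 \cdots x_k \prod_v V_{g_v,n_v}(x_v).
\end{equation}
Since $\sum_v (2g_v-2+n_v) = 2g-2$ and $\sum_v n_v = 2k$, its degree is $2d-k$.
Hence $Q_\gamma$ is a non-zero homogeneous polynomial of degree $2d-k$ with non-negative coefficients.

\begin{theorem}[{Integration formula \cite{Mir07}, \cite[Theorem~2.2]{Mir13}}] \label{thm:int}
    There is a constant $\kappa_\gamma > 0$ such that, for every Borel function $f \colon \RR_{>0}^k \to \RR_{\geq 0}$,
    \[
        \int_{\cM_g} \sum_{\alpha \in \Mod_g \cdot \gamma} f\big(\ell_Y(\alpha_1),\dots,\ell_Y(\alpha_k)\big) \, dY
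        =
        \kappa_\gamma \int_{\RR_{>0}^k} f(x) P_\gamma(x) \, dx.
    \]
\end{theorem}
The value of $\kappa_\gamma$, which depends on orbifold conventions, will play no role.

\subsection{Measured laminations}
We refer to \cite[Sections~2 and~3]{Mir08b} for the following standard facts.
The space $\cML_g$ of measured laminations, with the zero lamination included, is a cone homeomorphic to $\RR^{2d}$.
Its set of integral points $\cML_g(\ZZ)$ consists of the unordered simple multicurves with integer weights.
The \emph{Thurston measure} is the limit
\begin{equation} \label{eq:Th}
    \mu_\Th
    =
    \lim_{R \to \infty} \frac{1}{R^{2d}} \sum_{\eta \in \cML_g(\ZZ)} \delta_{\eta/R},
\end{equation}
taken vaguely, that is, against compactly supported continuous functions.
It is $\Mod_g$-invariant and satisfies $\mu_\Th(rU) = r^{2d}\mu_\Th(U)$ for $r>0$.

For $Y \in \cT_g$, the length $\ell_Y$ extends to a continuous, proper function on $\cML_g$, homogeneous of degree $1$.
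Thus the ball $\{ \ell_Y \leq 1 \}$ is compact, and by scaling its boundary is $\mu_\Th$-null.
We set
\[
    B(Y) \coloneqq \mu_\Th\{ \ell_Y \leq 1 \} > 0,
    \qquad
    b_g \coloneqq \int_{\cM_g} B(Y) \, dY.
\]

\begin{theorem}[{\cite[Theorem~2]{Mas85}}] \label{thm:masur}
    The action of $\Mod_g$ on $(\cML_g,\mu_\Th)$ is ergodic.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.3 and Proposition~3.6]{Mir08b}}] \label{thm:bound}
    The number $b_g$ is finite.
    Moreover, there are $R_0 > 0$ and an integrable function $G$ on $\cM_g$ such that
    \[
        \#\{ \eta' \in \Mod_g \cdot\, \eta : \ell_Y(\eta') \leq R \}
        \leq
        G(Y) \, R^{2d}
    \]
    for all non-zero $\eta \in \cML_g(\ZZ)$, all $Y \in \cM_g$ and all $R \geq R_0$.
\end{theorem}
One can take for $G(Y)$ a constant times the product of the inverse lengths of the short closed geodesics of $Y$.
See \cite[Proposition~1.9]{AHA20} for a sharper bound.

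\section{Simplices} \label{sec:simplices}
This section involves no geometry.
For $a \in \ZZ_{\geq 1}^k$, consider the simplex
\[
    T_a \coloneqq \{ x \in \RR_{\geq 0}^k : a \cdot x \leq 1 \}.
\]
We show that if a family of points can be counted in the dilates of every $T_a$, then it can be counted in the dilates of any reasonable set.

\begin{proposition} \label{prop:tauber}
    Let $(x_\alpha)$ be a countable family of points of $\RR_{\geq 0}^k$, and let $q$ be a homogeneous polynomial of degree $D-k$ with non-negative coefficients.
    Suppose that, for every $a \in \ZZ_{\geq 1}^k$, the number $N_a(R) \coloneqq \#\{ \alpha : a \cdot x_\alpha \leq R \}$ is finite for all $R$ and
    \[
        \lim_{R \to \infty} \frac{N_a(R)}{R^D} = \int_{T_a} q(x) \, dx.
    \]
    Then, for every bounded Borel set $E \subset \RR_{\geq 0}^k$ with Lebesgue-null boundary,
    \[
        \lim_{R \to \infty} \frac{\#\{ \alpha : x_\alpha/R \in E \}}{R^D} = \int_E q(x) \, dx.
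    \]
\end{proposition}

\begin{proof}
    Define measures on $\RR_{\geq 0}^k$ by $\mu_R \coloneqq R^{-D} \sum_\alpha \delta_{x_\alpha/R}$ and $\mu \coloneqq q(x)\,dx$.
    We must show that $\mu_R(E) \to \mu(E)$.

    Fix $a \in \ZZ_{\geq 1}^k$.
    For each $t > 0$, the hypothesis and the homogeneity of $q$ give
    \[
        \mu_R(tT_a) = \frac{N_a(tR)}{R^D} \longrightarrow t^D \mu(T_a) = \mu(tT_a).
    \]
    As $N_a$ is non-decreasing, the hypothesis also gives a constant $C_a$ with $N_a(r) \leq C_a(1+r)^D$ for all $r \geq 0$.
    So $\mu_R(tT_a) \leq C_a(1+t)^D$ for $R \geq 1$.
    Writing $e^{-a \cdot x} = \int_{a \cdot x}^\infty e^{-t}\,dt$, we obtain from Fubini's theorem and dominated convergence
    \begin{equation} \label{eq:laplace}
        \int e^{-a \cdot x} \, d\mu_R
        =
        \int_0^\infty \mu_R(tT_a)\, e^{-t} \, dt
        \longrightarrow
        \int_0^\infty \mu(tT_a)\, e^{-t} \, dt
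        =
        \int e^{-a \cdot x} \, d\mu,
    \end{equation}
    all these integrals being finite.

    The map $\varPhi(x) \coloneqq (e^{-x_1},\dots,e^{-x_k})$ is a homeomorphism from $\RR_{\geq 0}^k$ onto $(0,1]^k$.
    Consider the finite measures
    \[
        \rho_R \coloneqq \varPhi_*\big(e^{-|x|}\mu_R\big),
        \qquad
        \rho \coloneqq \varPhi_*\big(e^{-|x|}\mu\big)
    \]
    on the cube $[0,1]^k$.
    For $n \in \ZZ_{\geq 0}^k$, formula \eqref{eq:laplace} with $a = (n_1+1,\dots,n_k+1)$ reads
    \[
        \int y_1^{n_1} \cdots y_k^{n_k} \, d\rho_R
        \longrightarrow
        \int y_1^{n_1} \cdots y_k^{n_k} \, d\rho.
    \]
    In particular the total masses converge.
    Since polynomials are uniformly dense in $C([0,1]^k)$, it follows that $\rho_R \to \rho$ weakly.

    Let $F(y)$ be equal to $1/(y_1 \cdots y_k)$ on $\varPhi(E)$, and to $0$ on the rest of the cube.
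    The set $\varPhi(\overline{E})$ is a compact subset of $(0,1]^k$.
    Hence $F$ is bounded, and it is continuous outside the $\rho$-null set $\varPhi(\partial E)$.
    By the portmanteau theorem,
    \[
        \mu_R(E) = \int F \, d\rho_R \longrightarrow \int F \, d\rho = \mu(E). \qedhere
    \]
\end{proof}

\section{Counting} \label{sec:counting}
Set
\[
    c_\gamma(X) \coloneqq \frac{\kappa_\gamma}{m_1 \cdots m_k} \, \frac{B(X)}{b_g} > 0.
\]
Theorem~\ref{thm:main} will follow from the next count, versions of which appear in \cite{Liu22} and \cite{AH22}.

\begin{theorem} \label{thm:count}
    For every bounded Borel set $E \subset \RR_{\geq 0}^k$ with Lebesgue-null boundary,
    \[
        \lim_{R \to \infty} \frac{\#\{ \alpha \in \Mod_g \cdot\, \gamma : \vec{\ell}_X(\alpha)/R \in E \}}{R^{2d}}
        =
        c_\gamma(X) \int_E Q_\gamma(x) \, dx.
    \]
\end{theorem}

The case $E = T_a$ is Mirzakhani's count by total length.
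It concerns the finite numbers
\[
    N_a(Y,R) \coloneqq \#\{ \alpha \in \Mod_g \cdot\, \gamma : a \cdot \vec{\ell}_Y(\alpha) \leq R \},
\]
which depend only on the image of $Y \in \cT_g$ in $\cM_g$.
Because our multicurves are ordered, no symmetry factor depending on $a$ appears in it.

\begin{theorem}[{\cite[Theorem~6.1 and Proposition~5.1]{Mir08b}}] \label{thm:weighted}
    For every $a \in \ZZ_{\geq 1}^k$,
    \[
        \lim_{R \to \infty} \frac{N_a(X,R)}{R^{2d}}
        =
        c_\gamma(X) \int_{T_a} Q_\gamma(x) \, dx.
    \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
    Apply Proposition~\ref{prop:tauber} with $x_\alpha = \vec{\ell}_X(\alpha)$, $D = 2d$ and $q = c_\gamma(X) Q_\gamma$.
    Its hypothesis is Theorem~\ref{thm:weighted}.
\end{proof}

For completeness, here is Mirzakhani's argument in the ordered setting.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
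    The map $\alpha \mapsto \eta(\alpha) \coloneqq \sum_i a_i m_i \alpha_i$ is equivariant, is at most $k!$-to-one, and sends $\Mod_g \cdot\, \gamma$ onto one orbit in $\cML_g(\ZZ)$.
    Therefore the measures
    \[
        \nu_R \coloneqq \frac{1}{R^{2d}} \sum_{\alpha \in \Mod_g \cdot \gamma} \delta_{\eta(\alpha)/R}
    \]
    on $\cML_g$ are $\Mod_g$-invariant and are bounded by $k!$ times the counting measures in \eqref{eq:Th}.
    So every sequence of radii tending to infinity has a subsequence $(R_j)$ along which $\nu_{R_j}$ converges vaguely to an invariant measure $\nu \leq k!\,\mu_\Th$.
    The density of $\nu$ with respect to $\mu_\Th$ is invariant, so $\nu = s\,\mu_\Th$ for a constant $s \geq 0$, by Theorem~\ref{thm:masur}.
    For every $Y \in \cT_g$, the ball $\{ \ell_Y \leq 1 \}$ is compact with null boundary, whence
    \begin{equation} \label{eq:sub}
        \frac{N_a(Y,R_j)}{R_j^{2d}} = \nu_{R_j}\{ \ell_Y \leq 1 \} \longrightarrow s\,B(Y).
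    \end{equation}

    For large $j$, the left-hand side is at most $k!\,G(Y)$ for all $Y$, by Theorem~\ref{thm:bound}.
    We may thus integrate \eqref{eq:sub} over $\cM_g$ by dominated convergence.
    Applying Theorem~\ref{thm:int} and replacing $x_i$ by $R_j x_i/m_i$, we get
    \begin{align*}
        s\, b_g
        & =
        \lim_{j \to \infty} \frac{\kappa_\gamma}{m_1 \cdots m_k} \int_{T_a} \frac{P_\gamma(R_j x_1/m_1,\dots,R_j x_k/m_k)}{R_j^{2d-k}} \, dx \\
        & =
        \frac{\kappa_\gamma}{m_1 \cdots m_k} \int_{T_a} Q_\gamma(x) \, dx.
    \end{align*}
    Hence $s$ does not depend on the subsequence, and \eqref{eq:sub} with $Y = X$ gives the result.
\end{proof}

\section{Statistics}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $\lambda = du_1 \cdots du_{k-1}$ be the Lebesgue measure on $\varDelta^{k-1}$ (a unit mass if $k=1$).
    In the coordinates $x = ru$, with $r > 0$ and $u \in \varDelta^{k-1}$, we have $dx = r^{k-1}\,dr\,\lambda(du)$.

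    Let $A \subset \varDelta^{k-1}$ be a Borel set whose relative boundary $\partial A$ is $\lambda$-null, and put $E \coloneqq \{ ru : 0 < r \leq 1,\ u \in A \}$.
    The boundary of $E$ lies in the union of $\varDelta^{k-1}$, the coordinate hyperplanes and the cone over $\partial A$, so it is null.
    As $Q_\gamma$ is homogeneous of degree $2d-k$, Theorem~\ref{thm:count} gives
    \[
        \lim_{R \to \infty} \frac{\#\{ \alpha \in \Mod_g \cdot\, \gamma : \ell_X(\alpha) \leq R,\ \hat{\ell}_X(\alpha) \in A \}}{R^{2d}}
        =
        \frac{c_\gamma(X)}{2d} \int_A Q_\gamma \, d\lambda.
    \]
    The polynomial $Q_\gamma$ is positive $\lambda$-almost everywhere, so we can divide by the same formula for $A = \varDelta^{k-1}$:
    \[
        \lim_{R \to \infty} \PP(\hat{\ell}_{X,R,\gamma} \in A)
        =
        \frac{\int_A Q_\gamma \, d\lambda}{\int_{\varDelta^{k-1}} Q_\gamma \, d\lambda}.
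    \]
    By the same positivity, the sets $A$ considered are exactly the continuity sets of the probability measure on the right.
    This proves the weak convergence.
\end{proof}

\begin{example}
    For a pants decomposition, every factor $V_{g_v,n_v}$ in \eqref{eq:P} is $V_{0,3} = 1$.
    The limit density is then $(6g-7)!\, x_1 \cdots x_{3g-3}$, whatever the weights $m_i$.
    This is the Dirichlet law found in \cite{Mir16}.
\end{example}

\begin{example}
    Let $g = 2$, and let $\gamma = (\gamma_1,\gamma_2)$ cut $\varSigma_2$ into a sphere with four holes.
    From $V_{0,4}(L) = 2\pi^2 + \frac12 \sum_i L_i^2$ we get $Q_\gamma = x_1^3x_2 + x_1x_2^3$.
    The weighted counts of Theorem~\ref{thm:weighted} are
    \[
        N_a(X,R) \sim \frac{c_\gamma(X)}{120} \left( \frac{1}{a_1^4a_2^2} + \frac{1}{a_1^2a_2^4} \right) R^6.
    \]
    By Proposition~\ref{prop:tauber}, this dependence on $a$ alone forces the share $u$ of the first component to have the limit density $10\,u(1-u)\big(u^2+(1-u)^2\big)$ on $[0,1]$.
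\end{example}

\end{document}
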